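\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
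\DeclareMathOperator{\re}{Re}

\title[Stationary iff reversible, by counting zeros]{Stationary measures of the critical Ornstein--Uhlenbeck process: a short proof by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deuschel, K\"oppl, Steenbeck and Worschech showed that the tempered stationary, reversible and Gibbs measures of the harmonic crystal with Langevin dynamics coincide, provided that the conductances are $O(|x|^{2-\epsilon})$ and the Green function is tempered. We give a short, self-contained proof. A weighted energy estimate in complex time and Jensen's bound on the number of zeros show that the heat flow crosses a given level only rarely. The DLR equations can then be read off from the characteristic function. The Green function plays no role, and it suffices that the conductances are $o(|x|^2)$. This cannot be relaxed to $O(|x|^2)$.
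\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given symmetric nearest-neighbour conductances $\omega$ on $\Z^d$ and independent standard Brownian motions $B(x)$, the \emph{critical Ornstein--Uhlenbeck process} is the solution of
\begin{equation}\label{sde}
\dd\phi_t(x)=\sum_{y\sim x}\omega(x,y)\big(\phi_t(y)-\phi_t(x)\big)\dd t+\sqrt2\dd B_t(x).
\end{equation}
The Gibbs measures of the harmonic crystal are reversible for this process. Whether there are further stationary measures on configurations of polynomial growth depends on the size of $\pi(x):=\sum_y\omega(x,y)$. The main theorem of Deuschel, K\"oppl, Steenbeck and Worschech \cite[Theorem~2.7]{DKSW} says that there are none if $\pi(x)=O(|x|^{2-\epsilon})$ and the Green function is tempered. Their proof writes a stationary measure as a mixture of Gaussian fields, shows in several steps that the mixing measure lives on harmonic functions, and then appeals to the classification of Gaussian Gibbs measures.

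The purpose of this note is a more direct proof, which has the following features.
\begin{enumerate}[i.]
\item The analytic input is one energy estimate and Jensen's bound on the number of zeros of a holomorphic function in a disc.
\item No mixing measure is constructed and no classification is used. Both non-trivial implications are short computations with one identity for characteristic functions.
\item At no extra cost, the theorem holds whenever $\pi(x)=o(|x|^2)$. For translation-invariant random conductances, a moment of order $d/2$ is therefore enough.
\end{enumerate}

\subsection*{Organisation of the note}
Section~\ref{sec:setting} contains the definitions and results, and Section~\ref{sec:literature} says where the ideas come from. The argument is outlined in Section~\ref{sec:roadmap} and carried out in Sections~\ref{sec:heat}--\ref{sec:crossings}. No result of \cite{DKSW} is used in the proofs.

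\section{Setting and main results}\label{sec:setting}

We work in the setting of \cite{DKSW}. The conductances $\omega(x,y)=\omega(y,x)\ge0$ vanish unless $x\sim y$. The edges of positive conductance are supposed to form exactly one infinite component $\Cl$, and all functions, as well as the equation \eqref{sde}, are indexed by $\Cl$. Put
\[
\Delta u(x):=\sum_y\omega(x,y)\big(u(x)-u(y)\big),\qquad \pair uv:=\sum_xu(x)v(x).
\]
For $N\in\Z$, let $H_N$ be the space of functions with
\[
\norm u_N^2:=\sum_x(1+|x|)^{2N}|u(x)|^2<\infty .
\]
The real functions in $\bigcap_NH_N$ and in $\bigcup_NH_N$ form the spaces $\Sch$ and $\Sch'$, respectively. Convergence in $\Sch$ means convergence in each $H_N$, and $\Sch'$ carries the $\sigma$-algebra generated by the coordinates. Note that $|\pair u\xi|\le\norm u_N\norm\xi_{-N}$.

Let $X$ be the random walk with jump rates $\omega$ and let $\zeta$ be its explosion time. The heat semigroup is
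\[
P_tu(x):=\sum_yp_t(x,y)u(y),\qquad p_t(x,y):=\mathbf P_x[X_t=y,\ t<\zeta].
\]
We need only one hypothesis.

\begin{assumption}[Growth]\label{ass}
We have $\pi(x)/|x|^2\to0$ as $|x|\to\infty$ in $\Cl$.
\end{assumption}

\subsection{Well-posedness}
A \emph{solution} of \eqref{sde} is a process that almost surely has a continuous path in some $H_{-N}$ and satisfies the integrated equation at every site. The next statement identifies the process. It is known from \cite[Theorem~2.3]{DKSW}, and we include a short proof for completeness.

\begin{prop}[Well-posedness]\label{prop:wp}
Under Assumption~\ref{ass}, $P_t$ maps $\Sch$ into itself, and \eqref{sde} has a unique solution for each $\phi_0\in\Sch'$. The solution is a Markov process, and
\begin{equation}\label{eq:solution}
\pair u{\phi_t}=\pair{P_tu}{\phi_0}+\sqrt2\sum_y\int_0^tP_{t-s}u(y)\dd B_s(y),\qquad u\in\Sch.
\end{equation}
\end{prop}

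\subsection{Stationary measures}
Let $\nu$ be a probability measure on $\Sch'$, and let $\phi_0\sim\nu$ be independent of $B$. We call $\nu$ \emph{stationary} if $\phi_t\sim\nu$ for all $t$, and \emph{reversible} if $(\phi_0,\phi_t)$ and $(\phi_t,\phi_0)$ have the same law for all $t$. A reversible measure is stationary, so by the Markov property the same symmetry then holds for any two times.

\subsubsection{Gibbs measures}
We call $\nu$ a \emph{Gibbs measure} if it satisfies the DLR equations. That is, for each finite $\Lambda\subset\Cl$, the conditional law of $\phi_\Lambda$ given $\phi_{\Lambda^c}$ has a Lebesgue density proportional to $\exp(-\mathscr H_\Lambda)$, where
\[
\mathscr H_\Lambda(\phi):=\frac12\sum_{\{x,y\}\cap\Lambda\neq\varnothing}\omega(x,y)\big(\phi(x)-\phi(y)\big)^2 .
\]

\subsubsection{The equivalence}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the following properties of a probability measure $\nu$ on $\Sch'$ are equivalent.
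\begin{enumerate}[i.]
\item $\nu$ is stationary.
\item $\nu$ is reversible.
\item $\nu$ is a Gibbs measure.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.7]{DKSW}, where it is assumed that $\pi(x)=O(|x|^{2-\epsilon})$ and that $x\mapsto\int_0^\infty p_t(x,x)\dd t$ lies in $\Sch'$. Dropping the second condition yields no new stationary measures, since none exist when it fails \cite[Theorem~2.8]{DKSW}. Weakening the first does cover new cases, such as $\omega(n,n+1)=1+n^2/\log(2+|n|)$ on $\Z$. For $\omega(n,n+1)=1+n^2$ the equivalence is false \cite[Theorem~2.9]{DKSW}.
\end{remark}

\subsubsection{Random conductances}

\begin{corollary}\label{cor:random}
Let $\omega$ be random with a translation-invariant law and almost surely exactly one infinite component. If $\E[\omega(x,y)^{d/2}]<\infty$ for all $x,y$, then the conclusion of Theorem~\ref{thm:main} holds for almost every $\omega$.
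\end{corollary}

In \cite[Theorem~2.12]{DKSW} a moment of order strictly above $d/2$ is required. At order $d/2$, the result \cite[Theorem~2.13]{DKSW} is restricted to mixing measures with a finite second moment.

\section{Related literature}\label{sec:literature}

\subsection{Stationary, reversible and Gibbs measures}
Holley and Stroock \cite{HS77} proved that all stationary measures of stochastic Ising models are Gibbs in dimensions one and two, and Fritz \cite{Fritz} treated gradient diffusions. The link between reversible and Gibbs measures for lattice diffusions is classical \cite{DR}. Our identity \eqref{eq:dlr} is a Fourier version of the well-known description of Gibbs measures by their behaviour under shifts, or by integration by parts; see \cite{AKR}, and \cite{BDV} for a recent continuum result. The Gaussian conditioning behind it is standard \cite[Chapter~13]{Georgii}.

\subsection{The earlier proof}
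Following \cite{HS78}, the authors of \cite{DKSW} use the Green function and a limit of measures on $\Sch'$ to obtain a mixing measure that is invariant under the heat flow. They bound $P_t$ polynomially on weighted spaces and interpolate with spectral decay on $\ell^2$, which gives $\Delta^mP_t\xi\to0$ for large $m$. It follows that the mixing measure lives on polyharmonic functions, and a further argument reduces these to harmonic ones. The DLR equations enter through an analogue of the classification in \cite[Theorem~13.24]{Georgii}.

None of these steps is needed below. We do keep two ideas: the expression \eqref{eq:stationary} of stationarity by characteristic functions, and an energy estimate with a polynomial weight that is flattened near the origin \cite[Lemmas~5.4 and~7.8]{DKSW}. Such estimates are an instance of Davies' method, and heat kernel bounds in complex time are classical as well \cite[Chapter~3]{Davies}.

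\subsection{Counting zeros}
The idea of playing Jensen's formula against recurrence is borrowed from Shkarin \cite{Shkarin}. He used the scarcity of zeros of entire functions of exponential type zero to show that a quasinilpotent perturbation of the identity is never frequently hypercyclic. We use discs in a half-plane and integrate over all levels, so that only tightness is required. The resulting Lemma~\ref{lem:jensen} bounds the variation of $\arg(1+ig)$ by the growth of $g$, and inequalities of this kind are known \cite{KY}. Also related is a theorem of Steenbeck on invariant measures and approximate eigenvalues, which we know through \cite[Remark~7.5]{DKSW} and do not use.

\section{Roadmap for the proof}\label{sec:roadmap}

Assumption~\ref{ass} is in force from now on, except in Section~\ref{sec:random}. Write $\nu[F]:=\int F\dd\nu$ and $C_\nu(u):=\nu[\e^{i\pair u\phi}]$ for $u\in\Sch$. We first restate the DLR equations.

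\begin{prop}[DLR equations in Fourier form]\label{prop:dlr}
For a probability measure $\nu$ on $\Sch'$, consider the identity
\begin{equation}\label{eq:dlr}
C_\nu(u+\Delta v)=C_\nu(u)\exp\Big(-\pair uv-\tfrac12\pair v{\Delta v}\Big)\qquad\text{for all }u\in\Sch.
\end{equation}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\nu$ is a Gibbs measure.
\item The identity holds for all $v=s\one_x$ with $s\in\R$ and $x\in\Cl$.
\item The identity holds for all $v\in\Sch$.
\end{enumerate}
\end{prop}

Reversibility follows from (c) by choosing $v$ suitably. For a stationary measure, (b) holds up to an error that is controlled by the time derivative of the heat flow at $x$. For a fixed site $x$ we therefore study
\[
f_\xi(t):=P_t\xi(x)=\pair{P_t\one_x}\xi,\qquad\xi\in\Sch'.
\]
The heart of the proof is a deterministic fact: the total variation of $\arctan f_\xi$ grows sublinearly.

\begin{prop}[Slow variation]\label{prop:slow}
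For every $x\in\Cl$ and $\xi\in\Sch'$,
\[
\lim_{T\to\infty}\frac1T\int_{T/2}^{3T/2}\frac{|f_\xi'(t)|}{1+f_\xi(t)^2}\dd t=0.
\]
\end{prop}

Under a stationary measure the denominator is tight. Hence the numerator tends to zero in probability along a sequence of times, and this gives (b).

\subsection*{Notation}
For $T>0$ we write $I_T:=[T/2,3T/2]$ and
\[
D_T:=\{z\in\C:|z-T|\le T\}=\{z\in\C:|z|^2\le2T\re z\}.
\]
For finite $\Lambda\subset\Cl$, let $\Delta_\Lambda$ be the symmetric matrix $(\pair{\one_x}{\Delta\one_y})_{x,y\in\Lambda}$. Summation by parts gives
\begin{equation}\label{eq:green}
\pair u{\Delta v}=\frac12\sum_{x,y}\omega(x,y)\big(u(x)-u(y)\big)\big(v(x)-v(y)\big).
\end{equation}
As $\Cl$ is connected and infinite, $\Delta_\Lambda$ is positive definite. Since $\pi(x)=O(1+|x|^2)$, the map $\Delta\colon H_{N+2}\to H_N$ is bounded for each $N\in\Z$, and $\pair{\Delta u}\xi=\pair u{\Delta\xi}$ for $u\in\Sch$ and $\xi\in\Sch'$.

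\section{The heat semigroup in complex time and well-posedness}\label{sec:heat}

\subsection{The energy estimate}
Let $\Lambda_n:=\{x\in\Cl:|x|\le n\}$. For $z\in\C$, define $P^n_zu$ to be $\exp(-z\Delta_{\Lambda_n})u_{\Lambda_n}$ on $\Lambda_n$ and zero elsewhere. Complex times will occur only in these finite matrices.

\begin{lemma}\label{lem:energy}
For all $N\in\N$ and $\delta>0$ there is $A<\infty$ such that, for all $n$, $T>0$ and $u\in\Sch$,
\[
\norm{P_z^nu}_N\le A\e^{\delta T}\norm u_N,\qquad z\in D_T.
\]
\end{lemma}

\begin{proof}
Let $w(x):=(R+|x|)^{2N}$ with $R\ge1$. For $x\sim y$, the ratio $(R+|y|)/(R+|x|)$ lies in $[1/2,2]$ and differs from $1$ by at most $1/(R+|x|)$. Therefore
\[
K:=\sup_x\sum_y\omega(x,y)\frac{(w(x)-w(y))^2}{w(x)w(y)}\le c_N\sup_x\frac{\pi(x)}{(R+|x|)^2},
\]
where $c_N$ depends only on $N$. By Assumption~\ref{ass} we can fix $R$ so large that $K\le4\delta$.

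We may assume $z\neq0$, so that $\re z>0$. Put $g=g_s:=P^n_{sz}u$ and $U(s):=\sum_xw(x)|g_s(x)|^2$. Then $\partial_sg=-z\Delta g$ on $\Lambda_n$, and $g=0$ elsewhere. Write $\nabla g:=g(x)-g(y)$, so that $\nabla(wg)=w(y)\nabla g+g(x)\nabla w$. By \eqref{eq:green} and the inequality $br-ar^2\le b^2/(4a)$,
\begin{align*}
U'(s)&=-\re\Big(z\sum_{x,y}\omega(x,y)\,\nabla g\,\overline{\nabla(wg)}\Big)\\
&\le\sum_{x,y}\omega(x,y)\Big(|z|\,|g(x)|\,|\nabla w|\,|\nabla g|-(\re z)\,w(y)|\nabla g|^2\Big)\\
&\le\frac{|z|^2}{4\re z}\sum_{x,y}\omega(x,y)\frac{|\nabla w|^2}{w(y)}|g(x)|^2
\le\frac T2K\,U(s).
\end{align*}
Hence $U(1)\le\e^{2\delta T}U(0)$. Since $1\le w(x)/(1+|x|)^{2N}\le R^{2N}$, we can take $A=R^N$.
\end{proof}

\subsection{The semigroup on $\Sch$}
The rest of this section is routine. For $t\ge0$, the kernel of $P_t^n$ is that of the walk killed on leaving $\Lambda_n$, so it increases to $p_t$. In particular $p_t$ is symmetric. The Markov property gives $P_sP_t=P_{s+t}$.

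\begin{lemma}\label{lem:semigroup}
Let $u\in\Sch$ and $x\in\Cl$.
\begin{enumerate}[i.]
\item $P^n_tu\to P_tu$ in $\Sch$, and $\norm{P_tu}_N\le A\e^{\delta t}\norm u_N$ with $A$ as in Lemma~\ref{lem:energy}.
\item The map $t\mapsto P_tu$ is $C^1$ in every $H_N$, with derivative $-\Delta P_tu=-P_t\Delta u$.
\item $\norm{P_t\one_x}_0\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Ad i.:} The convergence holds pointwise, because $u$ is summable. A sequence that converges pointwise and is bounded in $H_{N+1}$ converges in $H_N$. So both claims follow from Lemma~\ref{lem:energy} with $z=T=t$.

\textit{Ad ii.:} For finitely supported $u$, fixed $y$ and large $n$, we have $\partial_tP_t^nu(y)=-\Delta P_t^nu(y)=-P_t^n\Delta u(y)$. Integrating and letting $n\to\infty$, we get
\[
\Delta P_tu=P_t\Delta u,\qquad P_tu=u-\int_0^t\Delta P_su\dd s.
\]
By density and i., this extends to $u\in\Sch$. The integrand is locally bounded in every $H_N$. Thus $t\mapsto P_tu$ is continuous in $\Sch$, and then so is the integrand.

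\textit{Ad iii.:} By ii.\ and \eqref{eq:green}, $p_{2t}(x,x)=\norm{P_t\one_x}_0^2$ is non-increasing, so it converges. Hence
\[
\norm{P_t\one_x-P_s\one_x}_0^2=p_{2t}(x,x)-2p_{t+s}(x,x)+p_{2s}(x,x)\xrightarrow[s,t\to\infty]{}0,
\]
and $P_t\one_x$ has a limit $h\ge0$ in $H_0$. The derivative of the bounded function $t\mapsto P_t\one_x(y)$ tends to $-\Delta h(y)$, so $\Delta h=0$. Being harmonic and attaining its maximum, $h$ is constant. As $\Cl$ is infinite, $h=0$.
\end{proof}

\subsection{Solving the SDE}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Take $N>d/2$ with $\phi_0\in H_{-N}$. By Doob's inequality, $\sum_x(1+|x|)^{-2N}\sup_{s\le t}B_s(x)^2$ has finite mean, so $B$ is almost surely continuous in $H_{-N}$. Fix such a path. In terms of $\psi:=\phi-\sqrt2B$, equation \eqref{sde} reads $\partial_t\psi=-\Delta\psi-\sqrt2\Delta B$ with $\psi_0=\phi_0$.

If $\phi$ is a solution, then $\psi$ is $C^1$ in some $H_{-M}$. Differentiating $s\mapsto\pair{P_{t-s}u}{\psi_s}$ gives
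\begin{equation}\label{eq:duhamel}
\pair u{\psi_t}=\pair{P_tu}{\phi_0}-\sqrt2\int_0^t\pair{P_{t-s}\Delta u}{B_s}\dd s,\qquad u\in\Sch,
\end{equation}
and hence uniqueness. Conversely, by Lemma~\ref{lem:semigroup} the right-hand side of \eqref{eq:duhamel} defines a locally bounded path $\psi$ in $H_{-N-2}$ with $\partial_t\pair u{\psi_t}=-\pair{\Delta u}{\psi_t+\sqrt2B_t}$. This path solves the equation at each site. It is pointwise continuous, and therefore continuous in $H_{-N-3}$.

Integration by parts at each site turns \eqref{eq:duhamel} into \eqref{eq:solution}. The Markov property follows from uniqueness and the independence of the increments of $B$.
\end{proof}

\section{Characterisation of Gibbs, reversible and stationary measures}\label{sec:char}

\begin{proof}[Proof of Proposition~\ref{prop:dlr}]
Fix $\phi_{\Lambda^c}$. As a function of $\phi_\Lambda$, the energy $\mathscr H_\Lambda$ is quadratic with gradient $(\Delta\phi)_\Lambda=\Delta_\Lambda(\phi_\Lambda-m)$, where $m$ is its minimiser. The DLR equation says that $\phi_\Lambda-m$ has conditional law $\mathcal N(0,\Delta_\Lambda^{-1})$. It is thus equivalent to
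\begin{equation}\label{eq:indep}
(\Delta\phi)_\Lambda\text{ has law }\mathcal N(0,\Delta_\Lambda)\text{ and is independent of }\phi_{\Lambda^c}.
\end{equation}

\textit{(a)$\Rightarrow$(b):} Write $u=u_0+r\Delta\one_x$ with $r:=u(x)/\pi(x)$, so that $u_0(x)=0$. By \eqref{eq:indep} with $\Lambda=\{x\}$,
\[
C_\nu(u+s\Delta\one_x)=C_\nu(u_0)\,\e^{-(r+s)^2\pi(x)/2}=C_\nu(u)\,\e^{-su(x)-s^2\pi(x)/2}.
\]
The second equality uses the first one at $s=0$.

\textit{(b)$\Rightarrow$(c):} If \eqref{eq:dlr} holds for $v$ and $v'$, then applying it twice shows that it holds for $v+v'$. So it holds for all finitely supported $v$. By bounded convergence it passes to limits in $\Sch$.

\textit{(c)$\Rightarrow$(a):} Let $v$ be supported in $\Lambda$ and $u$ in $\Lambda^c$. Then \eqref{eq:dlr} reads
\[
\nu\big[\e^{i\pair u\phi+i\pair v{\Delta\phi}}\big]=C_\nu(u)\,\e^{-\pair v{\Delta v}/2},
\]
which is \eqref{eq:indep}.
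\end{proof}

We now deduce the theorem, using Proposition~\ref{prop:slow}, whose proof follows in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Q_t(u):=\int_0^t\norm{P_ru}_0^2\dd r$. The last term in \eqref{eq:solution} is a centred Gaussian variable of variance $2Q_t(u)$, independent of $\phi_0$. Hence, for $\phi_0\sim\nu$ and $u,v\in\Sch$,
\begin{equation}\label{eq:twotime}
\E\big[\e^{i\pair u{\phi_0}+i\pair v{\phi_t}}\big]=C_\nu(u+P_tv)\,\e^{-Q_t(v)}.
\end{equation}

\textit{iii.$\Rightarrow$ii.:} Let $a:=\int_0^tP_rv\dd r\in\Sch$. Then $P_tv=v-\Delta a$, and
\[
\pair va-\tfrac12\pair a{\Delta a}=\tfrac12\pair{v+P_tv}a=\tfrac12\int_0^{2t}\pair v{P_rv}\dd r=Q_t(v).
\]
Apply \eqref{eq:dlr} to the pair $(u+v,-a)$. It shows that \eqref{eq:twotime} equals
\[
C_\nu(u+v)\exp\Big(\int_0^t\pair u{P_rv}\dd r\Big).
\]
This is symmetric in $u$ and $v$, so $\nu$ is reversible.

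\textit{ii.$\Rightarrow$i.:} Compare the marginals.

\textit{i.$\Rightarrow$iii.:} Fix $x\in\Cl$. By \eqref{eq:solution}, $\phi_t(x)$ is the sum of $f_{\phi_0}(t)$ and a symmetric variable independent of $\phi_0$. Given $\phi_0$, we thus have $|\phi_t(x)|\ge|f_{\phi_0}(t)|$ with probability at least $1/2$. Stationarity yields
\[
\nu\big(|f_\phi(t)|>L\big)\le2\nu\big(|\phi(x)|>L\big),\qquad t,L\ge0.
\]
Next, average the inequality
\[
1\wedge|f_\phi'|\le(1+L^2)\Big(1\wedge\frac{|f_\phi'|}{1+f_\phi^2}\Big)+\one_{\{|f_\phi|>L\}}
\]
over $t\in I_T$ and $\phi\sim\nu$. By Proposition~\ref{prop:slow} and bounded convergence,
\[
\limsup_{T\to\infty}\frac1T\int_{I_T}\nu\big[1\wedge|f'_\phi(t)|\big]\dd t\le2\nu\big(|\phi(x)|>L\big)\xrightarrow[L\to\infty]{}0.
\]
So there are times $t_k\to\infty$ such that $f'_\phi(t_k)\to0$ in $\nu$-probability.

By \eqref{eq:twotime}, stationarity also gives
\begin{equation}\label{eq:stationary}
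C_\nu(u)\,\e^{Q_t(u)}=C_\nu(P_tu),\qquad u\in\Sch.
\end{equation}
Let $v=s\one_x$, so that $\pair{P_t\Delta v}\phi=-sf'_\phi(t)$. We use \eqref{eq:stationary} for $u$ and for $u+\Delta v$. Since $Q_t(u)\ge0$,
\begin{align*}
\big|C_\nu(u+\Delta v)\,\e^{Q_t(u+\Delta v)-Q_t(u)}-C_\nu(u)\big|
&\le\big|C_\nu(P_tu+P_t\Delta v)-C_\nu(P_tu)\big|\\
&\le\nu\big[|\e^{-isf'_\phi(t)}-1|\big],
\end{align*}
and this tends to zero along $(t_k)$. By Lemma~\ref{lem:semigroup}, the exponent on the left is
\[
\int_0^t\pair{2u+\Delta v}{\Delta P_{2r}v}\dd r=\tfrac12\pair{2u+\Delta v}{v-P_{2t}v}\xrightarrow[t\to\infty]{}\pair uv+\tfrac12\pair v{\Delta v}.
\]
This proves (b) of Proposition~\ref{prop:dlr}, so $\nu$ is a Gibbs measure.
\end{proof}

\section{Level crossings of the heat flow}\label{sec:crossings}

\subsection{Counting zeros}
We use the following standard consequence of Jensen's formula \cite[15.18--15.20]{Rudin}. If an entire function $h$ has at least $k$ zeros within distance $T/2$ of the point $T$, then
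\begin{equation}\label{eq:jensen}
2^k\,|h(T)|\le\max_{D_T}|h|.
\end{equation}

\begin{lemma}\label{lem:jensen}
There is an absolute constant $c$ with the following property. If $g$ is entire, real on $\R$, and satisfies $|g|\le M$ on $D_T$, then
\[
\int_{I_T}\frac{|g'(t)|}{1+g(t)^2}\dd t\le c\log(2+M).
\]
\end{lemma}

\begin{proof}
We may assume that $g$ is not constant. For $a\in\R$, let $k(a)$ be the number of $t\in I_T$ with $g(t)=a$. Substituting $a=g(t)$ on each of the finitely many intervals of monotonicity gives
\[
\int_{I_T}\frac{|g'(t)|}{1+g(t)^2}\dd t=\int_\R\frac{k(a)}{1+a^2}\dd a.
\]
For $a\ne g(T)$, inequality \eqref{eq:jensen} with $h=g-a$ yields
\[
k(a)\log2\le\log\frac{M+|a|}{|g(T)-a|}\le\log(1+M)+\log(1+|a|)+\log^+\frac1{|g(T)-a|}.
\]
Integrate against $\dd a/(1+a^2)$. The first term gives a constant multiple of $\log(1+M)$, and the second a finite constant. The third gives at most $\int_{-1}^1\log(1/|r|)\dd r=2$.
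\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Choose $N\in\N$ with $\xi\in H_{-N}$, and let $\delta>0$. The functions $g_n(z):=\pair{P^n_z\one_x}\xi$ are entire and real on $\R$. By Lemma~\ref{lem:energy}, $|g_n|\le A'\e^{\delta T}$ on $D_T$, where $A':=A\norm{\one_x}_N\norm\xi_{-N}$ depends on neither $n$ nor $T$.

For large $n$ we have $g_n'(t)=-\pair{P_t^n\Delta\one_x}\xi$. Hence $g_n\to f_\xi$ and $g_n'\to f_\xi'$ pointwise on $(0,\infty)$, by Lemma~\ref{lem:semigroup}. Fatou's lemma and Lemma~\ref{lem:jensen} now give
\[
\frac1T\int_{I_T}\frac{|f_\xi'(t)|}{1+f_\xi(t)^2}\dd t\le\frac cT\log\big(2+A'\e^{\delta T}\big).
\]
As $T\to\infty$, the upper limit of the right-hand side is at most $c\delta$, and $\delta$ is arbitrary.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Random conductances}\label{sec:random}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
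For every $\eta>0$, translation invariance gives
\[
\sum_{x\in\Z^d}\mathbb P\big(\pi(x)>\eta|x|^2\big)=\E\big[\#\{x:\eta|x|^2<\pi(0)\}\big]\le\E\Big[\big(1+2\sqrt{\pi(0)/\eta}\,\big)^d\Big]<\infty.
\]
By the Borel--Cantelli lemma with $\eta=1,1/2,1/3,\dots$, Assumption~\ref{ass} holds almost surely.
\end{proof}

\end{document}
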